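\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\pp}{\mathcal P}

\title[Cucker--Smale particles with unbounded velocities]{Cucker--Smale particles with multiplicative noise and unbounded velocities: well-posedness, Lipschitz stability and phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the kinetic Cucker--Smale equation driven by a common multiplicative noise of strength $\sigma$. For every nonnegative weight $\psi\in C^1_b$ we prove existence, uniqueness and the mean-field limit for all initial measures with finite second moments. If $r|\psi'(r)|$ is bounded, as it is for the usual weights, a first moment suffices and the solution map is globally Lipschitz in every Wasserstein distance. The random Lipschitz constant is independent of the data and has moments of all orders. We show that this estimate can fail as soon as $r|\psi'(r)|$ is allowed to grow, however slowly. These results are new also without noise, where uniqueness was known under exponential velocity tails. Finally, for non-increasing weights we locate the mean-square phase transition at $2\sigma=\psi(\infty)$.
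\end{abstract}

\maketitle

\section{Introduction}

This paper concerns flocking particles whose communication weight is perturbed by a single white noise. Let $(B_t)_{t\ge0}$ be a real Brownian motion on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\PP)$ satisfying the usual conditions, and let $\sigma\ge0$. The states $Z^i_t=(X^i_t,V^i_t)\in\R^{2d}$, $1\le i\le N$, obey
\begin{equation}\label{sde}
dX^i_t=V^i_t\,dt,\qquad dV^i_t=F[\mu^N_t](X^i_t,V^i_t)\,dt+\sqrt{2\sigma}\,(\bar V_t-V^i_t)\circ dB_t,
\end{equation}
where $\mu^N_t=\frac1N\sum_i\delta_{Z^i_t}$, $\bar V_t=\frac1N\sum_iV^i_t$, and
\[
F[\mu](x,v)=\int\psi(|x-y|)(w-v)\,\mu(dy,dw).
\]
Throughout, $\psi\ge0$ belongs to $C^1_b(\R_+)$, so that $\psi$ and $\psi'$ are bounded and continuous, and $\psi_M=\sup\psi$. For $\sigma=0$ this is the model of Cucker and Smale \cite{CuS}. The noisy system goes back to \cite{AH,TLY}, and \cite{CDP} surveys its variants. The associated mean-field equation is
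\begin{equation}\label{spde}
d\mu_t+v\cdot\nabla_x\mu_t\,dt+\nabla_v\cdot(F[\mu_t]\mu_t)\,dt+\sqrt{2\sigma}\,\nabla_v\cdot\big((\bar v_t-v)\mu_t\big)\circ dB_t=0,\qquad \bar v_t=\int v\,d\mu_t .
\end{equation}

We write $\pp_p$ for the probability measures on $\R^{2d}$ with finite $p$-th moment, and $W_p$ for the Wasserstein distance. Choi and Salem \cite{ChS} proved that \eqref{spde} is well posed for data in $\pp_2$ with compact velocity support. Their stability estimate holds almost surely, with a constant that depends on this support. They observed that their method does not give the analogue in expectation of Dobrushin's estimate \cite{Dob},
\begin{equation}\label{dob}
\sup_{t\le T}\E\,W_2(\mu_t,\tilde\mu_t)\le C_T\,W_2(\mu_0,\tilde\mu_0).
\end{equation}
Ha, Jung and R\"ockner \cite{HJR} then constructed strong solutions for regular data. Rosello \cite{Ros} obtained martingale solutions for data with moments of order greater than two. His uniqueness and strong convergence results need compactly supported data and a bounded noise coefficient.

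The obstacle is that the Lipschitz constant of $F[\mu]$ in $x$ grows like $|v|$, and it is already present when $\sigma=0$. The classical theory \cite{HL,CCR} assumes compact support, and Bolley, Ca\~nizo and Carrillo \cite{BCC} replace this by exponential moments. The closest recent result is that of Ha and Wang \cite{HW} for $\sigma=0$. Assuming $\int(|x|^2+e^{\alpha|v|})\,d\mu_0<\infty$, they prove H\"older stability in $W_1$, with an exponent that deteriorates in time. Under polynomial moments existence is known, while uniqueness is left aside in the recent work of Markou \cite{Mar}.

Our first aim is to remove the support and tail assumptions, and to decide when \eqref{dob} holds. We estimate the force only after integrating it in time along a relative trajectory. A large relative velocity makes the force sensitive to position, but it also makes the encounter short, and the two effects cancel. In one dimension and without noise, this cancellation is the first-order reduction of \cite{HPZ}. Integration along nearly straight trajectories is also familiar from the Vlasov--Poisson system \cite{Pf}.

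Our second aim concerns the variance $E_t=\int|v-\bar v_0|^2\,d\mu_t$. By \cite{ChS}, which extends the particle result of \cite{TLY}, $\E E_t$ tends to zero if $2\sigma<\inf\psi$ and to infinity if $2\sigma>\psi_M$. We find the transition inside this gap for non-increasing weights.

We use the weak formulation of \cite{ChS}, in It\^o form and in the larger class $\pp_1$. Initial measures are deterministic unless stated otherwise.

\begin{definition}\label{def}
An adapted process $\mu$ with paths in $C([0,\infty);\pp_1)$ is a solution of \eqref{spde} if, for every $\phi\in C^2_c(\R^{2d})$, almost surely for all $t$,
\[
\langle\mu_t,\phi\rangle=\langle\mu_0,\phi\rangle+\int_0^t\langle\mu_s,v\cdot\nabla_x\phi+F[\mu_s]\cdot\nabla_v\phi+\sigma D_s^2\phi\rangle\,ds-\sqrt{2\sigma}\int_0^t\langle\mu_s,D_s\phi\rangle\,dB_s,
\]
where $D_s=(v-\bar v_s)\cdot\nabla_v$ and $\langle\mu,\phi\rangle=\int\phi\,d\mu$.
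\end{definition}

The first theorem keeps the weights and the phase space of \cite[Theorem 1.1]{ChS} and drops the support assumption.

\begin{theorem}\label{thm1}
For every $\mu_0\in\pp_2$, equation \eqref{spde} has exactly one solution. It lies in $C([0,\infty);\pp_2)$ and is the push-forward of $\mu_0$ by its characteristics. Let $T,L,M>0$, $q\ge2$, and $\tau=T\wedge\inf\{t:\sqrt{2\sigma}|B_t|\ge L\}$. If $\mu_0,\tilde\mu_0\in\pp_2$ have second velocity moments at most $M$, then
\begin{equation}\label{stab1}
\Big(\E\sup_{t\le\tau}W_1(\mu_t,\tilde\mu_t)^q\Big)^{1/q}\le C\,W_2(\mu_0,\tilde\mu_0),\qquad C=C(d,\psi,\sigma,T,L,M,q).
\end{equation}
Moreover, $W_2(\mu^n_0,\mu_0)\to0$ implies $\sup_{t\le T}W_2(\mu^n_t,\mu_t)\to0$ in probability.
\end{theorem}

\begin{remark}
The empirical measure of \eqref{sde} solves \eqref{spde}, so the last assertion is the mean-field limit. For $\sigma=0$ we have $\tau=T$, and all statements are deterministic.
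\end{remark}

More is true under the condition
\begin{equation}\label{H}
\Lambda:=1+\psi_M+\sup_{r>0}r|\psi'(r)|<\infty .
\end{equation}
It holds for $\lambda(1+r^2)^{-\gamma}$, $\lambda(1+r)^{-\gamma}$, $e^{-r}$, and all compactly supported weights. It does not require monotonicity.

\begin{theorem}\label{thm2}
Assume \eqref{H}. For every $\mu_0\in\pp_1$, equation \eqref{spde} has exactly one solution. For each $T>0$ there is a random variable $\mathcal L_T$, depending only on $\Lambda,\sigma,T$ and $B$, such that $\E\mathcal L_T^q<\infty$ for all $q>0$ and any two solutions satisfy, almost surely,
\begin{equation}\label{stab2}
\sup_{t\le T}W_p(\mu_t,\tilde\mu_t)\le\mathcal L_T\,W_p(\mu_0,\tilde\mu_0),\qquad 1\le p\le\infty .
\end{equation}
In particular, \eqref{dob} holds with a constant independent of the data.
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{H}. Let the $Z^i_0$ be independent with law $\mu_0\in\pp_1$, $\mathcal F_0$-measurable, and independent of $B$. Let $\bar Z^i$ be the characteristic of $\mu$ issued from $Z^i_0$. Then, with $C=C(\Lambda,\sigma,T)$,
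\[
\E\sup_{t\le T}W_p(\mu^N_t,\mu_t)\le C\,\E\,W_p(\mu^N_0,\mu_0),\qquad
\E\sup_{t\le T}|Z^i_t-\bar Z^i_t|^2\le\frac CN\int|v-\bar v_0|^2\,d\mu_0 .
\]
\end{corollary}

\begin{remark}
The first bound is optimal up to the constant, as $t=0$ shows. For $p=1$, $d\ge2$ and $\mu_0\in\pp_2$, it gives the rate $N^{-1/(2d)}$ by \cite[Theorem 1]{FG}. For $\sigma=0$ and compact velocity support, the second bound is known with a constant depending on the support; see \cite{BCC,GV}.
\end{remark}

One would like \eqref{dob} for all $\psi\in C^1_b$. This is false, and the growth condition in \eqref{H} is the best possible.

\begin{theorem}\label{thm3}
Let $d\ge2$, and let $h:(0,\infty)\to(0,\infty)$ be non-decreasing and unbounded, with $h(r)\le r$. There is a smooth non-increasing $\psi\in C^1_b$, with $1\le\psi\le2$ and $r|\psi'(r)|\le h(r)$, such that for all $\sigma\ge0$ and $T>0$,
\[
\sup\frac{\E\,W_1(\mu_T,\tilde\mu_T)}{W_\infty(\mu_0,\tilde\mu_0)}=\infty .
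\]
The supremum is over pairs of distinct empirical measures of five particles. If $h(r)=r$ and $\sigma>0$, it remains infinite when all initial velocities lie in the closed unit ball.
\end{theorem}

Our last result describes the phase transition.

\begin{theorem}\label{thm4}
Let $\psi$ be non-increasing with limit $\psi_\infty$, and let $\mu_0\in\pp_2$ satisfy $E_0>0$. Then $\E E_t\le E_0e^{2(2\sigma-\psi_\infty)t}$. If $\psi_\infty<4\sigma$, then
\[
\lim_{t\to\infty}\frac1t\log\E E_t=2(2\sigma-\psi_\infty).
\]
Hence $\E E_t\to0$ if $2\sigma<\psi_\infty$, and $\E E_t\to\infty$ if $2\sigma>\psi_\infty$.
\end{theorem}

\begin{remark}
The upper bound is that of \cite{ChS}; the matching lower bound is the new part. It shows that any $\sigma>0$ destroys mean-square flocking when $\psi_\infty=0$. We do not decide whether $\E E_t\to0$ at $2\sigma=\psi_\infty$, nor whether uniqueness holds in all of $\pp_1$ when \eqref{H} fails. Stability uniformly in time is a separate question, and it can fail for noncompact data \cite{HWY}.
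\end{remark}

Section~\ref{s2} reduces \eqref{spde} to a random system of ordinary differential equations. Theorems~\ref{thm1}--\ref{thm4} are proved in Sections~\ref{s3}--\ref{s6}, in that order.

\section{Preliminaries}\label{s2}

\subsection{Removing the noise}
We use a transformation of Doss--Sussmann type \cite{Doss,Sus}. Put
\[
\kappa=\sqrt{2\sigma},\qquad a_t=e^{-\kappa B_t},\qquad\Psi(x)=\psi(|x|).
\]
Let $(S,m)$ be a probability space of labels, and let $\|\cdot\|_p$ be the norm of $L^p(m)$. Given $z=(x,v)\in L^1(m;\R^{2d})$, set $\bar v=\int v\,dm$ and $u=v-\bar v$. Consider
\begin{equation}\label{ode}
\dot Y^\alpha=aU^\alpha,\qquad\dot U^\alpha=\int\Psi(Y^\alpha-Y^\beta)(U^\beta-U^\alpha)\,m(d\beta),\qquad(Y_0,U_0)=(x,u).
\end{equation}
For a given path of $B$, a solution is a measurable family of $C^1$ curves for which $\|U_t\|_1$ is locally bounded. The corresponding characteristics are
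\begin{equation}\label{char}
Z^\alpha_t=(Y^\alpha_t+t\bar v,\ \bar v+a_tU^\alpha_t).
\end{equation}
By antisymmetry, $\int U_t\,dm=0$. Since $\psi\ge0$, we have $|U^\alpha_t|\le|u^\alpha|+\psi_M\int_0^t\|U_s\|_1\,ds$. Gronwall's lemma gives
\begin{equation}\label{apr}
|U^\alpha_t|\le|u^\alpha|+(e^{\psi_Mt}-1)\|u\|_1,\qquad\|U_t\|_p\le e^{\psi_Mt}\|u\|_p .
\end{equation}

\begin{lemma}\label{lag}
A process $\mu$ solves \eqref{spde} with $\mu_0=z_\#m$ if and only if $\mu_t=(Z_t)_\#m$ for an adapted solution of \eqref{ode}.
\end{lemma}

\begin{proof}
For an adapted solution of \eqref{ode}, the velocity component of $Z^\alpha$ satisfies $dV=F[\mu_t](Z)\,dt+\kappa(\bar v-V)\circ dB$. It\^o's formula, integrated over the labels, gives Definition~\ref{def}. Continuity in $\pp_1$ follows from \eqref{apr}.

Conversely, let $\mu$ be a solution. Test with $\phi_R=v_k\chi(x/R^2)\chi(v/R)$, where $\chi\in C_c^\infty$ equals one near the origin. For $R\ge1$ we have
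\[
|\nabla_x\phi_R|\le C/R,\qquad|\nabla_v\phi_R|\le C,\qquad|\nabla_v^2\phi_R|\le C/(1+|v|).
\]
We may therefore let $R\to\infty$ by ordinary and stochastic dominated convergence. Both $F[\mu_s]$ and $v-\bar v_s$ have mean zero under $\mu_s$, so $\bar v_t=\bar v$. Write $D=(v-\bar v)\cdot\nabla_v$.

Let $\Phi(t,y,x,v)$ be smooth, with compact support in $(x,v)$ locally uniformly in $(t,y)\in\R^2$. Then
\begin{align*}
d\langle\mu_t,\Phi(t,B_t,\cdot)\rangle={}&\big\langle\mu_t,\big(\partial_t+v\cdot\nabla_x+F[\mu_t]\cdot\nabla_v+\tfrac12(\partial_y-\kappa D)^2\big)\Phi\big\rangle\,dt\\
&+\langle\mu_t,(\partial_y-\kappa D)\Phi\rangle\,dB_t .
\end{align*}
For products $f(t,y)\phi(x,v)$ this is It\^o's product rule. The general case follows by localization and $C^2$ approximation by sums of products.

Take $\Phi=\varphi(x-t\bar v,e^{\kappa y}(v-\bar v))$ with $\varphi\in C^\infty_c$, so that $(\partial_y-\kappa D)\Phi=0$. Let $\nu_t$ be the image of $\mu_t$ under $(x,v)\mapsto(x-t\bar v,(v-\bar v)/a_t)$. Using a countable dense set of $\varphi$, we find that almost surely $\nu$ solves the continuity equation with field $(x,u)\mapsto(a_tu,F[\nu_t](x,u))$. This field is continuous, locally Lipschitz in $(x,u)$ and of linear growth, locally uniformly in time.

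A narrowly continuous probability solution of a continuity equation, whose field is locally Lipschitz in space and integrable against the solution, is transported by the flow of the field \cite[Proposition 8.1.8]{AGS}. Here the flow is global and adapted. Composing it with $(x,u)$ gives the required solution of \eqref{ode}.
\end{proof}

\subsection{Atomic approximation}\label{atom}
If $z$ takes finitely many values, \eqref{ode} is a finite system with locally Lipschitz coefficients. By \eqref{apr} it has a global adapted solution, which we call \emph{atomic}. The choice $S=\{1,\dots,N\}$ with uniform measure gives \eqref{sde}.

Suppose that solutions $(Y^n,U^n)$ converge in $L^1(m;C([0,T]))$. Along a subsequence they converge for almost every label. Since $\Psi$ is bounded and continuous, the limit satisfies the integral form of \eqref{ode} for those labels. On the remaining labels we define it by the flow of the limiting field. Thus such limits are again solutions.

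\section{Well-posedness for general weights: Proof of Theorem \ref{thm1}}\label{s3}

Let $(Y,U)$ and $(\tilde Y,\tilde U)$ be adapted solutions of \eqref{ode} on the same label space, with $\|u\|_2^2,\|\tilde u\|_2^2\le M$. In this section $C$ depends only on $d,\psi,\sigma,T,L,M,q$, and pathwise bounds hold on $[0,\tau]$. Put
\[
\Psi^{\alpha\beta}=\Psi(Y^\alpha-Y^\beta),\qquad\rho=1+|u|,\qquad\varepsilon=|x-\tilde x|+|u-\tilde u| .
\]
We split each velocity into a multiple of its initial value and a bounded remainder. Define
\[
\lambda^\alpha_t=\exp\Big(-\int_0^t\!\!\int\Psi^{\alpha\beta}_s\,m(d\beta)\,ds\Big),\qquad b=U-\lambda u,\qquad\ell_t=\int_0^ta_s\lambda_s\,ds .
\]
Then $\lambda_0=1$, $b_0=0$, and
\begin{equation}\label{split}
\dot\lambda^\alpha=-\int\Psi^{\alpha\beta}\lambda^\alpha\,m(d\beta),\qquad\dot b^\alpha=\int\Psi^{\alpha\beta}(U^\beta-b^\alpha)\,m(d\beta),\qquad Y_t=x+\ell_tu+\int_0^ta_sb_s\,ds .
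\end{equation}
By \eqref{apr}, uniformly over the labels,
\begin{equation}\label{bds}
C^{-1}\le a,\lambda\le C,\qquad|\dot\lambda|+|b|+|\dot b|\le C,\qquad|U|+|\dot U|\le C\rho .
\end{equation}
Define $\tilde\Psi^{\alpha\beta},\tilde\lambda,\tilde b,\tilde\ell$ from the second solution in the same way. The bounds on $\lambda$ and $b$ also hold for $\tilde\lambda$ and $\tilde b$. Set
\[
\delta^\alpha_t=\sup_{s\le t\wedge\tau}\big(|\tilde\lambda^\alpha_s-\lambda^\alpha_s|+|\tilde b^\alpha_s-b^\alpha_s|\big),\qquad\Delta^\alpha_t=\|\delta^\alpha_t\|_{L^q(\Omega)},\qquad h=\tilde\ell-\ell .
\]
Then $\Delta\le C$, $h_0=0$, $|\dot h|\le C\delta$, and
\begin{equation}\label{diff}
|\tilde U_t-U_t|\le\varepsilon+\rho\,\delta_t,\qquad|\tilde Y_t-Y_t-h_tu|\le C\varepsilon+C\int_0^t\delta_s\,ds .
\end{equation}
A direct Lipschitz bound on $\tilde\Psi^{\alpha\beta}-\Psi^{\alpha\beta}$ would cost the larger of $\rho^\alpha$ and $\rho^\beta$. After integration in time, only the smaller one appears.

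\begin{lemma}\label{minlem}
Let $f$ be an adapted real $C^1$ process with $|f|+|\dot f|\le1$ on $[0,\tau]$. For all labels $\alpha,\beta$ and all $t\le T$,
\[
\Big\|\sup_{t'\le t\wedge\tau}\Big|\int_0^{t'}(\tilde\Psi^{\alpha\beta}-\Psi^{\alpha\beta})f\,ds\Big|\,\Big\|_{L^q(\Omega)}\le C(\varepsilon^\alpha+\varepsilon^\beta)+C\min(\rho^\alpha,\rho^\beta)\int_0^t(\Delta^\alpha_s+\Delta^\beta_s)\,ds .
\]
\end{lemma}

\begin{proof}
By symmetry, assume $\rho^\beta\le\rho^\alpha$. Put $r=Y^\alpha-Y^\beta$ and $r^\theta=r+\theta h^\alpha u^\alpha$ for $0\le\theta\le1$. By \eqref{diff},
\[
|\tilde Y^\alpha_t-\tilde Y^\beta_t-r^1_t|\le C(\varepsilon^\alpha+\varepsilon^\beta)+C\rho^\beta\int_0^t(\delta^\alpha_s+\delta^\beta_s)\,ds .
\]
Since $\Psi$ is Lipschitz, it remains to bound $\int_0^{t'}(\Psi(r^1)-\Psi(r^0))f\,ds$. The bound below uses only the supremum and the Lipschitz constant of $\Psi$. So we may mollify $\Psi$ in this integral, keeping the curves fixed. The integral then equals
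\[
\int_0^1\!\!\int_0^{t'}fh^\alpha\,u^\alpha\cdot\nabla\Psi(r^\theta)\,ds\,d\theta .
\]
Let $\lambda^\theta=(1-\theta)\lambda^\alpha+\theta\tilde\lambda^\alpha\ge C^{-1}$. We have $\dot r^\theta=a(\lambda^\theta u^\alpha+b^\alpha-U^\beta)$. Hence, with $g=fh^\alpha/\lambda^\theta$,
\begin{equation}\label{total}
fh^\alpha\,u^\alpha\cdot\nabla\Psi(r^\theta)=\frac ga\,\frac d{ds}\Psi(r^\theta)-g\,(b^\alpha-U^\beta)\cdot\nabla\Psi(r^\theta).
\end{equation}
The process $g$ is adapted and $C^1$, with $g_0=0$ and $|\dot g|\le C\delta^\alpha$. The last term in \eqref{total} therefore contributes at most $C\rho^\beta\int_0^t\delta^\alpha_s\,ds$. For the other term, $d(a^{-1})=a^{-1}(\kappa\,dB+\sigma\,ds)$ gives
\[
\int_0^{t'}\frac ga\,\frac d{ds}\Psi(r^\theta)\,ds=\frac{g_{t'}}{a_{t'}}\Psi(r^\theta_{t'})-\int_0^{t'}\frac{\Psi(r^\theta)}a(\dot g+\sigma g)\,ds-\kappa\int_0^{t'}\frac{\Psi(r^\theta)}a\,g\,dB_s .
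\]
By the Burkholder--Davis--Gundy inequality, the supremum of the right side over $t'\le t\wedge\tau$ has $L^q(\Omega)$ norm at most $C\int_0^t\Delta^\alpha_s\,ds$. Minkowski's inequality in $\theta$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop1}
With the above notation,
\[
\Big\|\int\sup_{t\le\tau}\big(|\tilde Y_t-Y_t|+|\tilde U_t-U_t|\big)\,dm\Big\|_{L^q(\Omega)}\le C\int\rho\,\varepsilon\,dm .
\]
\end{proposition}

\begin{proof}
Subtracting the equations \eqref{split} for the two solutions gives
\begin{align*}
\tfrac d{dt}(\tilde\lambda-\lambda)^\alpha&=-\int\big[(\tilde\Psi^{\alpha\beta}-\Psi^{\alpha\beta})\lambda^\alpha+\tilde\Psi^{\alpha\beta}(\tilde\lambda-\lambda)^\alpha\big]\,m(d\beta),\\
\tfrac d{dt}(\tilde b-b)^\alpha&=\int\big[(\tilde\Psi^{\alpha\beta}-\Psi^{\alpha\beta})(U^\beta-b^\alpha)+\tilde\Psi^{\alpha\beta}\big((\tilde U-U)^\beta-(\tilde b-b)^\alpha\big)\big]\,m(d\beta).
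\end{align*}
By \eqref{bds}, Lemma~\ref{minlem} applies to $\lambda^\alpha/C$ and to each component of $(U^\beta-b^\alpha)/(C\rho^\beta)$. We bound the other terms by \eqref{diff} and use Minkowski's inequality:
\[
\Delta^\alpha_t\le C\int\rho^\beta\Big[\varepsilon^\alpha+\varepsilon^\beta+\min(\rho^\alpha,\rho^\beta)\int_0^t(\Delta^\alpha_s+\Delta^\beta_s)\,ds\Big]m(d\beta).
\]
Put $\mathcal E=\int\rho\varepsilon\,dm$ and $\mathcal N_t=\int\rho\Delta_t\,dm<\infty$. Bound the minimum by $\rho^\beta$ in front of $\Delta^\alpha$, and by $\rho^\alpha$ in front of $\Delta^\beta$. Since $\|\rho\|_2\le C$, we get
\[
\Delta^\alpha_t\le C(\varepsilon^\alpha+\mathcal E)+C\int_0^t(\Delta^\alpha_s+\rho^\alpha\mathcal N_s)\,ds .
\]
Multiplying by $\rho^\alpha$ and integrating yields $\mathcal N_t\le C\mathcal E+C\int_0^t\mathcal N_s\,ds$, so $\mathcal N_T\le C\mathcal E$. The claim follows from \eqref{diff}.
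\end{proof}

We now prove Theorem~\ref{thm1}. Note that $\tau=T$ on an event whose probability tends to one as $L\to\infty$. Uniqueness therefore follows from Lemma~\ref{lag} and Proposition~\ref{prop1} with $\varepsilon=0$.

For existence, choose finitely valued $z^n\to z$ in $L^2(m)$, where $z_\#m=\mu_0$. Proposition~\ref{prop1} shows that the atomic solutions are Cauchy for each $T$ and $L$. A diagonal subsequence converges almost surely in $L^1(m;C([0,T]))$ for every $T$. Its limit is an adapted solution by Section~\ref{atom}. Continuity in $\pp_2$ follows from \eqref{apr}.

For \eqref{stab1}, let $m$ be an optimal coupling for $W_2$, with coordinate maps $z,\tilde z$. The mean velocities differ by at most $\|z-\tilde z\|_2$, and $\int\rho\varepsilon\,dm\le C\|z-\tilde z\|_2$. So \eqref{stab1} follows from \eqref{char} and Proposition~\ref{prop1}.

Finally, suppose $W_2(\mu^n_0,\mu_0)\to0$. Gluing optimal couplings, we realize the data on one label space with $z^n\to z$ in $L^2(m)$. By Proposition~\ref{prop1}, $\sup_{t\le\tau}|Z^n_t-Z_t|^2\to0$ in $\PP\otimes m$-measure. By \eqref{apr}, this sequence is bounded by the uniformly integrable sequence $C(1+|z^n|^2+|z|^2)$. Its integral thus tends to zero, and we let $L\to\infty$. \qed

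\section{Global Lipschitz stability: Proof of Theorem \ref{thm2}}\label{s4}

We assume \eqref{H} and argue pathwise. Separating the cases $|\xi|\le|r|/2$ and $|\xi|>|r|/2$ gives
\begin{equation}\label{elem}
|\Psi(r+\xi)-\Psi(r)|\le\Lambda\min\{1,2|\xi|/|r|\},\qquad r,\xi\in\R^d,
\end{equation}
where the minimum is $1$ if $r=0$.

\subsection{An estimate for one encounter}
Let $J$ be a compact interval and $a$ a continuous function such that
\begin{equation}\label{dini}
\tfrac12\le a\le2\ \text{ on }J,\qquad\int_J\frac{|a_t-a_s|}{|t-s|}\,dt\le2\quad\text{for all }s\in J .
\end{equation}
These properties pass to subintervals. We call a pair of continuous curves $(r,w)$ \emph{$K$-straight} on $J$ if $\dot r=aw$ and
\[
|w_t-w_s|\le K\big(|r_s|+|t-s||w_s|\big)\qquad\text{for all }s,t\in J .
\]
The next bound does not depend on the size of $w$, and the perturbation $\xi$ is arbitrary.

\begin{lemma}\label{fly}
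There is an absolute constant $C_0\ge1$ with the following property. If \eqref{dini} holds, $(r,w)$ is $K$-straight on $J$, and $K|J|\le1/24$, then for every $\xi\in C^1(J;\R^d)$,
\[
\Big|\int_J\big(\Psi(r+\xi)-\Psi(r)\big)w\,dt\Big|\le C_0\Lambda\Big(\sup_J|\xi|+\int_J|\dot\xi|\,dt\Big).
\]
\end{lemma}

\begin{proof}
Here $C$ denotes absolute constants. Split $J$ at a minimum point of $|r|$. By translation and time reversal, we may assume that $J=[0,t_+]$ and $|r_t|\ge|r_0|$. Let $\delta=\sup|\xi|$, which we may assume positive, and put
\[
P_t=|r_0|+t|w_0|,\qquad A_t=\int_0^ta_s\,ds\ge t/2 .
\]
Straightness gives
\begin{equation}\label{line}
|w_t-w_0|\le KP_t,\qquad|r_t-r_0-A_tw_0|\le2KtP_t .
\end{equation}
Thus $P_t\le2|r_t|+3|r_0|+4KtP_t\le5|r_t|+P_t/6$, and so
\begin{equation}\label{away}
P_t\le6|r_t| .
\end{equation}
By \eqref{elem}--\eqref{away}, replacing $w_t$ by $w_0$ in the integral costs at most $12\Lambda\delta K|J|\le\Lambda\delta$. We may therefore assume $w_0\ne0$ and estimate
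\[
I=|w_0|\int_J\big(\Psi(r+\xi)-\Psi(r)\big)\,dt .
\]
Let $\ell=|r_0|+\delta$ and $t_*=12\ell/|w_0|$.

$\diamond$ \emph{Times $t\le t_*$.} By \eqref{elem}, the integrand is at most $\Lambda\min\{1,2\delta/|r_0|\}\le3\Lambda\delta/\ell$ in absolute value. These times contribute at most $36\Lambda\delta$.

$\diamond$ \emph{Times $t\ge t_*$.} Put $r^\theta=r+\theta\xi$ for $0\le\theta\le1$. By \eqref{away}, $|r^\theta_t|\ge t|w_0|/12\ge\delta$. Set $e=r^\theta/|r^\theta|$, $n=w_0/|w_0|$ and $k=\psi'(|r^\theta|)$, so that
\[
|k|\le\frac{12\Lambda}{t|w_0|},\qquad|k|\delta\le\Lambda .
\]
The contribution of these times to $I$ is $\int_0^1\int_{t_*}^{t_+}|w_0|\,k\,e\cdot\xi\,dt\,d\theta$. Since $P_t\le2t|w_0|$, \eqref{line} gives $|r^\theta_t-A_tw_0|\le\ell+4Kt^2|w_0|$ and $|w_t-w_0|\le2Kt|w_0|$. Hence
\[
|e-n|\le C\eta_t,\qquad\big|a\,e\cdot w-a_0|w_0|\big|\le C|w_0|\eta_t,\qquad\text{where }\ \eta_t=|a_t-a_0|+\frac{\ell}{t|w_0|}+Kt .
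\]
Using $\frac d{dt}\Psi(r^\theta)=k\,e\cdot(aw+\theta\dot\xi)$, we obtain
\[
\Big||w_0|\,k\,e\cdot\xi-\frac{n\cdot\xi}{a_0}\,\frac d{dt}\Psi(r^\theta)\Big|\le C|k|\delta\big(|w_0|\eta_t+|\dot\xi|\big)\le C\Lambda\Big(\delta\,\frac{\eta_t}t+|\dot\xi|\Big).
\]
By \eqref{dini}, $\int_{t_*}^{t_+}\eta_t\,dt/t\le2+\frac1{12}+\frac1{24}$. Finally, integration by parts gives
\[
\Big|\int_{t_*}^{t_+}(n\cdot\xi)\frac d{dt}\Psi(r^\theta)\,dt\Big|\le\Lambda\Big(2\delta+\int_J|\dot\xi|\,dt\Big).
\]
Adding these bounds proves the lemma.
\end{proof}

\subsection{Relative trajectories are straight}
Put $K_*=10C_0\Lambda$ and $h_*=1/(72K_*)$.

\begin{lemma}\label{straight}
Suppose that \eqref{dini} holds and $|J|\le h_*$. For an atomic solution of \eqref{ode}, every difference $(r,w)=(Y^\alpha-Y^\beta,U^\alpha-U^\beta)$ is $K_*$-straight on $J$.
\end{lemma}

\begin{proof}
We first show that if all differences are $K$-straight on $J'\subset J$, with $K|J'|\le1/24$, then they are all $K_*$-straight on $J'$. Writing $r^\gamma=Y^\gamma-Y^\alpha$ and $w^\gamma=U^\gamma-U^\alpha$, we have
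\[
\dot w=-\int\big(\Psi(r^\gamma+r)-\Psi(r^\gamma)\big)w^\gamma\,m(d\gamma)-w\int\Psi(r^\gamma+r)\,m(d\gamma).
\]
Fix $s,t\in J'$. Let $P=|r_s|+|t-s||w_s|$, and let $G$ be the maximum of $|w-w_s|$ between $s$ and $t$. Apply Lemma~\ref{fly} to $(r^\gamma,w^\gamma)$ with $\xi=r$, on each interval from $s$ to a point between $s$ and $t$. Since $|\dot r|\le2|w|$, we get
\[
G\le C_0\Lambda|r_s|+5C_0\Lambda|t-s|(|w_s|+G)\le5C_0\Lambda P+G/2 .
\]
Thus $G\le K_*P$, as claimed.

The velocities of an atomic solution are bounded on $J$, and $\Psi$ is Lipschitz. So $|\dot w|\le C'(|r|+|w|)$ for some finite $C'$ depending on the solution. By Gronwall's lemma, all differences are $K'$-straight on $J$ for some finite $K'$. By the first paragraph, they are $K_*$-straight on all sufficiently short subintervals.

Suppose this holds on all subintervals of length at most $l$. Let $|t-s|\le2l$, and let $t'$ be the midpoint. Then $|w-w_s|\le K_*P$ between $s$ and $t'$, so
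\[
|r_{t'}|+|t-t'||w_{t'}|\le|r_s|+\tfrac32|t-s|(|w_s|+K_*P)\le2P .
\]
Hence $|w_t-w_s|\le3K_*P$. Since $3K_*|J|\le1/24$, the first paragraph improves $3K_*$ to $K_*$ on subintervals of length at most $2l$. Finitely many doublings reach $J$.
\end{proof}

\subsection{Cutting the Brownian path}
For $s<t$, define
\[
H(s,t)=\kappa\,(t-s)^{1/3}\sup_{s\le s'<t'\le t}\frac{|B_{t'}-B_{s'}|}{(t'-s')^{1/3}} .
\]
Almost surely, $H(s,\cdot)$ is continuous and non-decreasing, and tends to zero at $s$. Define the stopping times
\[
T_0=0,\qquad T_{k+1}=(T_k+h_*)\wedge\inf\{t>T_k:H(T_k,t)>1/4\},
\]
and let $n_T=\min\{k:T_k\ge T\}$. By the strong Markov property, the increments $T_{k+1}-T_k$ are positive, independent and identically distributed. Hence $\PP(n_T>k)\le e^{\theta T}(\E e^{-\theta T_1})^k$ for every $\theta>0$. Since $\E e^{-\theta T_1}\to0$ as $\theta\to\infty$,
\begin{equation}\label{count}
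\E\,C^{n_T}<\infty\qquad\text{for every }C\ge1 .
\end{equation}

On $J=[T_k,T_{k+1}]$ we \emph{normalize} by replacing $(a,U)$ with $(a/a_{T_k},a_{T_k}U)$. This leaves the equations in \eqref{ode} unchanged. The normalized $a$ satisfies
\[
e^{-1/4}\le a\le e^{1/4},\qquad|a_t-a_s|\le\tfrac13(|t-s|/|J|)^{1/3},
\]
so \eqref{dini} holds. Call a family $(Y,U)$ \emph{straight} if, on each of these intervals, all its normalized differences are $K_*$-straight. By Lemma~\ref{straight}, atomic solutions are straight.

\subsection{Stability and the mean-field limit}
Only one of the two families below needs to be straight. This is what gives uniqueness among all solutions.

\begin{proposition}\label{prop2}
Let $(\tilde Y,\tilde U)$ solve the equations in \eqref{ode}. Let $(Y,U)$ be a straight family on the same label space, solving them with an extra term $R^\alpha_t$ in the velocity equation. Assume that $\sup_{t\le T}|U_t|$ and $\int_0^T|R_t|\,dt$ belong to $L^1(m)$. Put
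\[
e_t=|\tilde Y_t-Y_t|+a_t|\tilde U_t-U_t|,\qquad g=e_0+\int_0^Ta_t|R_t|\,dt .
\]
There is $C_1=C_1(\Lambda)\ge1$ such that, for every label $\alpha$,
\[
\sup_{t\le T}e^\alpha_t\le C_1^{\,n_T}\big(g^\alpha+\|g\|_1\big).
\]
\end{proposition}

\begin{proof}
Work on $J=[T_k,T_{k+1}\wedge T]$, with $k<n_T$, and put $g_J=e_{T_k}+\int_Ja|R|\,dt$. Normalize, rescaling $R$ like $U$; this changes neither $e$ nor $g_J$. Let $\zeta=\tilde Y-Y$ and $G=\sup_J|\tilde U-U|\in L^1(m)$. With $r=Y^\beta-Y^\alpha$, $w=U^\beta-U^\alpha$ and $\xi=\zeta^\beta-\zeta^\alpha$,
\[
\tfrac d{dt}(\tilde U-U)^\alpha=\int\Big[\big(\Psi(r+\xi)-\Psi(r)\big)w+\Psi(r+\xi)\big((\tilde U-U)^\beta-(\tilde U-U)^\alpha\big)\Big]m(d\beta)-R^\alpha .
\]
Moreover,
\[
\sup_J|\xi|+\int_J|\dot\xi|\,dt\le e^\alpha_{T_k}+e^\beta_{T_k}+4|J|(G^\alpha+G^\beta).
\]
Lemma~\ref{fly} therefore gives, with $C=C(\Lambda)$,
\[
G^\alpha\le C\big(g_J^\alpha+\|g_J\|_1\big)+5C_0\Lambda|J|\big(G^\alpha+\|G\|_1\big).
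\]
Here $5C_0\Lambda|J|\le1/144$. Integrating in $\alpha$ first, we find $\|G\|_1\le C\|g_J\|_1$, and then $G^\alpha\le C(g^\alpha_J+\|g_J\|_1)$. Since $|\dot\zeta|\le2G$, it follows that
\[
\sup_{t\in J}\big(e^\alpha_t+\|e_t\|_1\big)\le C_1\big(g_J^\alpha+\|g_J\|_1\big).
\]
Iterating over the $n_T$ intervals proves the claim.
\end{proof}

We now prove Theorem~\ref{thm2}. Given $z\in L^1(m)$, choose finitely valued $z^n$ converging to $z$ at every label and in $L^1(m)$. By Proposition~\ref{prop2}, the atomic solutions converge locally uniformly in time, at every label and in $L^1(m)$. The limit is an adapted solution, and it is straight because straightness passes to pointwise limits. By the same proposition, any solution with data $z$ coincides with it. Lemma~\ref{lag} now gives existence and uniqueness for \eqref{spde}.

For \eqref{stab2}, let $m$ be an optimal coupling of $\mu_0$ and $\tilde\mu_0$, with coordinate maps $z,\tilde z$. Then
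\[
e_0\le\sqrt2\,|z-\tilde z|+\|z-\tilde z\|_1,\qquad|Z_t-\tilde Z_t|\le e_t+(1+t)\|z-\tilde z\|_1 .
\]
Proposition~\ref{prop2} yields \eqref{stab2} with $\mathcal L_T=6(1+T)C_1^{\,n_T}$. All its moments are finite by \eqref{count}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The argument above applies to all data on a single event of probability one. The first bound thus follows from \eqref{stab2} and independence.

For the second, assume that the velocity variance is finite. Take $S=\R^{2d}$ and $m=\mu_0$, and let $(Y^i,U^i)$ be the curve with label $Z^i_0$. These $N$ curves form a straight family. They solve the $N$-particle version of \eqref{ode} with the error
\[
R^i=\int\Psi(Y^i-Y^\beta)(U^\beta-U^i)\,m(d\beta)-\frac1N\sum_j\Psi(Y^i-Y^j)(U^j-U^i).
\]
Given $B$ and $Z^i_0$, the summands with $j\ne i$ are independent, and their mean is the integral. The summand with $j=i$ vanishes. By \eqref{apr},
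\[
\E\big[|R^i_t|^2\,\big|\,B\big]\le\frac{4\Lambda^2}N\|U_t\|_2^2\le\frac CN\|u\|_2^2 .
\]
Compare this family with the particle solution through Proposition~\ref{prop2}. We have $e^i_0=|\bar V_0-\bar v_0|$, whose mean square is $\|u\|_2^2/N$. The result follows from \eqref{char}, since $C_1^{\,n_T}$ and $\sup_{t\le T}a_t$ are functions of $B$ with moments of all orders.
\end{proof}

\section{Sharpness of the decay condition: Proof of Theorem \ref{thm3}}\label{s5}

$\diamond$ \emph{The weight.} For $k\ge1$, choose $b_k$ with $b_{k+1}\ge4b_k$ and $h_k:=h(b_k)\ge100\cdot4^k$. Put $R_k=b_k/h_k$ and $\delta_k=R_kh_k^{-1/2}$. Let $\chi_k$ be smooth and supported in $[b_k,b_k+3\delta_k]$, with $0\le\chi_k\le1/(2R_k)$ and $\chi_k=1/(2R_k)$ on $[b_k+\delta_k,b_k+2\delta_k]$. Define
\[
\psi(r)=1+\sum_{k\ge1}\int_r^\infty\chi_k(s)\,ds .
\]
Since $\sum_k\frac32h_k^{-1/2}<1$, we have $1\le\psi\le2$. On the support of $\chi_k$ we have $r|\psi'(r)|\le b_k/R_k=h_k\le h(r)$.

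Dividing positions and velocities by $R_k$ replaces $\psi$ by $\psi_k(r)=\psi(R_kr)$ and preserves the ratio in the theorem. With $c=c_k=h_k+h_k^{-1/2}$,
\[
\psi_k'=-\tfrac12\ \text{ on }[c,c+h_k^{-1/2}],\qquad\psi_k'=0\ \text{ on }[1.1c,3c],\qquad\sup_{r\ge c}|\psi_k(r)-1|\to0 .
\]

$\diamond$ \emph{A symmetric solution.} Let $e_1,e_2$ be orthonormal vectors. Take five particles, labelled $0,\pm1,\pm2$, with
\[
z^0=(0,0),\qquad z^{\pm1}=\pm(ce_1,e_2),\qquad z^{\pm2}=\pm(ce_2,e_1).
\]
If $h(r)=r$, then $R_k=1$, and the unscaled velocities lie in the closed unit ball. Fix a path of $B$. For large $k$, the solution on $[0,T]$ is
\[
(Y^0,U^0)=0,\qquad(Y^{\pm1},U^{\pm1})=\pm(ce_1+\ell e_2,\lambda e_2),\qquad(Y^{\pm2},U^{\pm2})=\pm(ce_2+\ell e_1,\lambda e_1),
\]
where $\ell_0=0$, $\lambda_0=1$, and
\[
\dot\ell=a\lambda,\qquad\dot\lambda=-\tfrac15\big(\psi_k(\sqrt{c^2+\ell^2})+4\psi_k(2c)\big)\lambda .
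\]
Indeed, $0\le\ell\le\int_0^Ta_t\,dt$. So for large $k$, the distances between outer particles lie in $(1.1c,3c)$, and their distances to the centre lie in $[c,c+h_k^{-1/2}]$. Substitution then verifies \eqref{ode}. As $k\to\infty$, $\lambda_t\to e^{-t}$ uniformly on $[0,T]$.

$\diamond$ \emph{Linearization.} Obtain $\tilde\mu_0$ by moving particle $0$ to $-\epsilon(e_1+e_2)$. Then $0<W_\infty(\mu_0,\tilde\mu_0)\le\sqrt2\,\epsilon$. The function $\Psi_k=\psi_k(|\cdot|)$ is smooth, so the solution has a derivative $(\xi^i,\eta^i)$ at $\epsilon=0$. It satisfies $\dot\xi^i=a\eta^i$ and
\[
\dot\eta^i=\frac15\sum_j\Big[\Psi_k(Y^j-Y^i)(\eta^j-\eta^i)+\big(\nabla\Psi_k(Y^j-Y^i)\cdot(\xi^j-\xi^i)\big)(U^j-U^i)\Big].
\]
The coefficients converge uniformly on $[0,T]$ as $k\to\infty$, and hence so do the solutions. In the limit, put $p_j=e_{|j|}\cdot(\xi^j-\xi^0)$ for $j\ne0$ and $\bar\eta=\frac15\sum_j\eta^j$. Then
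\[
\dot\eta^0=\bar\eta-\eta^0-\tfrac1{10}e^{-t}\big[(p_1+p_{-1})e_2+(p_2+p_{-2})e_1\big],\qquad e_{|j|}\cdot\dot\eta^j=e_{|j|}\cdot(\bar\eta-\eta^j)\quad(j\ne0).
\]
Initially $p_j=1$ and $\eta^i=0$. By uniqueness, all the $p_j$ equal one function $p$, and all the $e^te_{|j|}\cdot(\eta^j-\eta^0)$ equal one function $y$, where
\[
\dot p=ae^{-t}y,\qquad\dot y=p/5,\qquad p(0)=1,\quad y(0)=0 .
\]
Both functions are non-decreasing. By comparison, if $a\ge A$ on $[T/2,T]$, then
\begin{equation}\label{cosh}
p(T)\ge\cosh\Big(\tfrac T2\sqrt{Ae^{-T}/5}\Big).
\end{equation}

$\diamond$ \emph{Conclusion.} For large $k$ the five positions at time $T$ are distinct. For small $\epsilon$, the optimal matching therefore preserves the labels, and $\liminf_{\epsilon\to0}W_1(\mu_T,\tilde\mu_T)/\epsilon\ge\frac15(|\xi^0_T|+|\xi^1_T|)$. Two applications of Fatou's lemma show that the supremum in the theorem is at least $\E\,p(T)/(5\sqrt2)$.

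If $\sigma>0$, consider the event on which $B_{T/2}\le-1-\kappa^{-1}\log A$ and $|B_t-B_{T/2}|\le1$ for $t\in[T/2,T]$. It implies $a\ge A$ on $[T/2,T]$, and its probability is at least $e^{-C(\log A)^2}$ for large $A$. By \eqref{cosh}, $\E\,p(T)=\infty$. If $\sigma=0$, multiply the initial velocities by $A$. This amounts to taking $a\equiv A$, and we let $A\to\infty$ in \eqref{cosh}. \qed

\section{The phase transition: Proof of Theorem \ref{thm4}}\label{s6}

Write $\|\cdot\|=\|\cdot\|_2$. Put $Q_t=e^{\psi_\infty t}U_t$, $c_t=e^{-\psi_\infty t}a_t$ and $y_t=\|Q_t\|$. Since $\int U\,dm=0$, system \eqref{ode} becomes
\[
\dot Y=cQ,\qquad\dot Q=-\mathcal A_tQ,\qquad(\mathcal A_tf)^\alpha=\int\big(\Psi(Y^\alpha_t-Y^\beta_t)-\psi_\infty\big)(f^\alpha-f^\beta)\,m(d\beta).
\]
The operator $\mathcal A_t$ is symmetric on $L^2(m)$, with $0\le\mathcal A_t\le\psi_M$. So $y$ is positive and $C^1$, and $-\psi_My\le\dot y\le0$. Since $E_t=c_t^2y_t^2$ and $\E a_t^2=e^{4\sigma t}$, the upper bound follows.

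Assume now that $\gamma:=4\sigma-\psi_\infty>0$. We show that $y$ decays arbitrarily slowly on the paths that dominate $\E a_t^2$. Fix $M>0$ and $0<\eta<\gamma/2$. For $t\ge2$ and $A\ge1$, let
\[
\Omega_t=\big\{|\kappa B_s+4\sigma s+(s\wedge1)\log A|\le M\ \text{ for all }s\le t\big\}.
\]
Below, $C$ is independent of $t$, $A$ and $\epsilon$, and $C_\epsilon$ may also depend on $\epsilon$. Put $\theta_s=\int_0^sc_r\,dr$. On $\Omega_t$,
\[
c_s\le CAe^{\gamma s}\quad(0\le s\le t),\qquad\min(c_s,\theta_s)\ge C^{-1}Ae^{\gamma s}\quad(2\le s\le t).
\]
Let $G=Y-\theta Q$, the analogue of $x-tv$ for free transport. It satisfies
\[
\dot G=\theta\mathcal AQ=\mathcal AY-\mathcal AG,
\]
so $\|G_s\|\le\|x\|+\int_0^s\|\mathcal A_rY_r\|\,dr$. For every $\epsilon\in(0,1)$ we have $r(\psi(r)-\psi_\infty)\le\epsilon r/2+C_\epsilon$, and hence $\|\mathcal AY\|\le\epsilon\|Y\|+C_\epsilon$. It follows that on $\Omega_t$, for $2\le s\le t$,
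\begin{equation}\label{decay}
-\dot y_s\le\frac{\|\mathcal A_sY_s\|+\psi_M\|G_s\|}{\theta_s}\le\frac{e^{-\gamma s}}A\Big[C\epsilon\Big(\|Y_s\|+\int_0^s\|Y_r\|\,dr\Big)+C_\epsilon(1+s)\Big].
\end{equation}

Suppose that $e^{\eta r}y_r$ is non-decreasing on $[2,s]$, which is trivially true for $s=2$. Then $y_r\le Ce^{\eta(s-r)}y_s$ for all $r\le s$. In particular, $(1+s)e^{-\gamma s}\le Cy_s$. Integrating $\dot Y=cQ$ gives $\|Y_r\|\le\|x\|+CAy_se^{\eta s+(\gamma-\eta)r}$ for $r\le s$. So \eqref{decay} yields
\[
-\dot y_s\le(C\epsilon+C_\epsilon/A)\,y_s .
\]
Choose $\epsilon$, and then $A$, so that the coefficient is at most $\eta/2$. The monotonicity then extends beyond $s$, and by continuity it holds on $[2,t]$. Thus $E_t\ge C^{-1}e^{2(\gamma-\eta)t}$ on $\Omega_t$.

For a symmetric set of paths $\Gamma$ and a deterministic $f\in H^1(0,t)$ with $f(0)=0$, the Cameron--Martin formula and Jensen's inequality give
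\[
\PP(B+f\in\Gamma)\ge e^{-\frac12\int_0^t\dot f^2}\,\PP(B\in\Gamma).
\]
Also, $\frac1t\log\PP(\sup_{s\le t}|\kappa B_s|\le M)\to-\pi^2\sigma/(4M^2)$, by the first Dirichlet eigenvalue of an interval. Taking $\kappa f(s)=4\sigma s+(s\wedge1)\log A$, for which $\frac12\int_0^t\dot f^2=4\sigma t+O(1)$, we conclude that
\[
\liminf_{t\to\infty}\frac1t\log\E E_t\ge2(\gamma-\eta)-4\sigma-\frac{\pi^2\sigma}{4M^2}.
\]
As $\eta\to0$ and $M\to\infty$, the right side tends to $2(2\sigma-\psi_\infty)$. \qed

\end{document}
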